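\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{namet}[theo]{\myThmName}
\newenvironment{nthm}[1]{\def\myThmName{#1}\begin{namet}}{\end{namet}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\let\setminus\smallsetminus
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\gal}[1]{\overline{#1}}
\newcommand{\Aut}{\operatorname{Aut}_F}
\newcommand{\Char}{\operatorname{char}}

\title{Subalgebras of Octonion Algebras by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

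\begin{document}
\maketitle

\begin{abstract}\noindent
  We give a short proof of the classification, due to Knarr and
  Stroppel, of the subalgebras of an octonion algebra over any field.
  The tool is the doubling of subalgebras on which the norm may be
  degenerate. It yields a stronger result: every isomorphism between
  subalgebras extends to an automorphism, unless it identifies the
  ground field with the span of an idempotent different from~$1$.
\end{abstract}

\section*{Introduction}

An octonion algebra~$\OO$ over a field~$F$ can be built from any of its
composition subalgebras by repeated doubling. Together with Witt's
theorem on quadratic forms, this shows that isomorphisms between
composition subalgebras extend to automorphisms of~$\OO$; see~\cite{J}
and~\cite[Ch.\,1]{SV}. If $\OO$ is split, or if $F$ has characteristic
two, there may be many other subalgebras. The norm can be degenerate on
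them, and they need not contain~$1$.

Knarr and Stroppel~\cite{KS} have listed all subalgebras. They show
that the isomorphism type determines the orbit under automorphisms,
with one exception in dimension one. They also show that associativity
holds in dimensions below four and fails in dimensions above four,
while both possibilities occur in dimension four if $\OO$ is split.
Their proof proceeds dimension by dimension, separately for subalgebras
with and without~$1$. It uses centralizers and the geometry of the
maximal totally singular subspaces.

Here we obtain these results (see~\ref{extension}, \ref{list}
and~\ref{assoc}) from three observations. First, the doubling argument
does not require the subalgebra~$A$ to be non-degenerate: it suffices
that $A+Ax$ is non-degenerate and as large as possible, where $x$ need
not be orthogonal to~$A$ (see~\ref{doubling}). Second, if $1\in A$ and
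the radical of the norm on~$A$ has dimension at least two, then that
radical contains a plane~$P$ with trivial multiplication, and $A$ is
the sum of~$P$ and an algebra of $2\times2$ matrices
(see~\ref{unital}). Third, a subalgebra~$A$ without~$1$ is an ideal of
codimension one in $F+A$. Since we extend \emph{given} isomorphisms,
such subalgebras need no theory of their own. All characteristics are
treated together, and we quote only the standard facts
in~\ref{facts}. The commutative and the maximal subalgebras are read
off from the list, see~\ref{comm} and~\ref{maximal}.

Non-orthogonal doubling is due to Garibaldi and Petersson~\cite{GP}
(see also~\cite{P2}), who use it to extend isomorphisms between
inseparable subfields~\cite[5.7]{GP}. Our Section~\ref{sec:doubling}
adapts their method to arbitrary subalgebras containing~$1$. We take
the two radicals in~\ref{basic} and the examples in~\ref{BP}
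from~\cite{KS}. The algebra $P^\perp$ is known as the algebra of
sextonions, see~\cite{LM,W}. Earlier partial classifications concern
maximal subalgebras~\cite{R,G,P1}, finite fields~\cite{GGZ}, and small
dimensions over algebraically closed fields of characteristic
two~\cite{LZ}. No result of these papers is used in our proofs.

\section{Composition algebras}

\begin{defi}
  A \emph{composition algebra} over~$F$ is an algebra with~$1$ that
  carries a multiplicative quadratic form~$\N$ with non-degenerate
  polar form $(x|y):=\N(x+y)-\N(x)-\N(y)$. It is \emph{split} if $\N$
  is isotropic. We identify $F$ with $F1$, and put $\tr(x):=(x|1)$ and
  $\gal x:=\tr(x)-x$. Throughout, $\OO$ is a composition algebra of
  dimension~$8$. All morphisms are $F$-linear, and orbits are taken
  under $\Aut(\OO)$.

  A \emph{subalgebra} is a subspace closed under multiplication; it is
  \emph{unital} if it contains the element~$1$ of~$\OO$. A subspace~$V$
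  is \emph{regular} if $V\cap V^\perp=\{0\}$, and \emph{totally
  singular} if $\N(V)=\{0\}$. In the latter case, we have
  $V\subseteq V^\perp$ and $\dim V\le4$.
\end{defi}

\begin{nthm}{Standard facts}\label{facts}
  See {\upshape\cite[1.2, 1.3, 1.6.2, 1.8.1]{SV}} for
  \ref{inv}--\ref{hurwitz}, and {\upshape\cite[8.3]{EKM}}
  for~\ref{witt}.
  \begin{enumerate}
  \item\label{inv} The map $x\mapsto\gal x$ is an involutory
    anti-automorphism and an isometry. We have
    $x\gal x=\N(x)$, $x^2=\tr(x)x-\N(x)$, and $x\gal y+y\gal x=(x|y)$.
  \item\label{adj} $(xy|z)=(y|\gal xz)=(x|z\gal y)$.
  \item\label{alt} $\gal x(xz)=\N(x)z=(zx)\gal x$. So both factors of a
    vanishing product of non-zero elements have norm~$0$. Linearization
    gives
    \[
      \gal x(yz)+\gal y(xz)=(x|y)z=(zx)\gal y+(zy)\gal x .
    \]
  \item\label{hurwitz} Composition algebras have dimension $1$, $2$,
    $4$ or~$8$, and the last ones are not associative. Below
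    dimension~$8$, the non-split ones are~$F$ (if $\Char F\ne2$),
    separable quadratic extension fields, and quaternion fields. Up to
    isomorphism, the split ones are $F\times F$, the matrix algebra
    $\HH:=F^{2\times2}$ with $\N=\det$, and $\HH\oplus\HH w$ with
    \[
      (a+yw)(b+zw)=ab+\gal zy+(za+y\gal b)w,\qquad
      \N(a+yw)=\N(a)-\N(y).
    \]
  \item\label{witt} {\upshape Witt's Theorem:} Every linear bijection
    between subspaces of\/~$\OO$ that preserves~$\N$ extends to an
    isometry of\/~$\OO$.
  \end{enumerate}
\end{nthm}

\begin{lemm}\label{basic}
  Let $A$ be a unital subalgebra of\/~$\OO$.
  \begin{enumerate}
  \item\label{ideals} We have $\gal A=A$ and
    $AA^\perp+A^\perp A\subseteq A^\perp$. The radicals
    $R_A:=A\cap A^\perp$ and $Q_A:=\{r\in R_A\mid \N(r)=0\}$ are ideals
    of~$A$. Each $r\in Q_A$ satisfies $\gal r=-r$ and $r^2=0$.
  \item\label{isometry} Every isomorphism~$\varphi$ from~$A$ onto a
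    unital subalgebra preserves norm and trace, and thus extends to an
    isometry of\/~$\OO$.
  \end{enumerate}
\end{lemm}
\begin{proof}
  From $1\in A$ we get $\gal A=A$, and then~\ref{facts}\ref{adj} gives
  the inclusion. The norm is multiplicative, and additive on~$R_A$.
  Together with $Q_A\subseteq1^\perp$, this proves~\ref{ideals}.
  For~\ref{isometry}, note that $\varphi$ fixes~$F$ pointwise, and that
  the equation $a^2=\tr(a)a-\N(a)$ determines $\tr(a)$ and $\N(a)$ if
  $a\notin F$.
\end{proof}

\section{Examples of subalgebras}

Whenever $\OO$ is split, we write $\OO=\HH\oplus\HH w$ as
in~\ref{facts}\ref{hurwitz}. We put
$p_0:=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
$n_0:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and
\[
  S:=F+Fp_0,\qquad U:=F+Fp_0+Fn_0,\qquad L:=Fp_0+Fn_0,\qquad P:=Lw .
\]
Thus $L$ is the right ideal of all matrices with zero second row, and
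$\gal LL=\{0\}$. The plane~$P$ is totally singular, with $PP=\{0\}$ and
$P^\perp=\HH+P$.

\begin{lemm}\label{BP}
  For each subalgebra $B$ of\/~$\HH$, the sum $B+P$ is a subalgebra
  of\/~$\OO$, with
  \[
    (a+yw)(b+zw)=ab+(za+y\gal b)w \qquad (a,b\in B,\ y,z\in L).
  \]
  If $g\in\HH$ is invertible then $B+P\cong gBg^{-1}+P$.
\end{lemm}
\begin{proof}
  The formula follows from $\gal LL=\{0\}$. It shows that
  $a+yw\mapsto gag^{-1}+(yg^{-1})w$ is an isomorphism.
\end{proof}

\begin{lemm}\label{matrices}
  Up to conjugacy, the unital subalgebras of\/~$\HH$ are $F$, $S$,
  $F+Fn_0$, $U$, $\HH$, and one copy~$E$ of each quadratic extension
  field of\/~$F$.
\end{lemm}
\begin{proof}
  Non-scalar $2\times2$ matrices are classified by their characteristic
  polynomials, and each monic quadratic polynomial occurs. This settles
  dimension~$2$. If $\dim B=3$ then $B^\perp\cap\HH=Fn$, with
  $\tr(n)=0$ and $Bn\subseteq Fn$. So $n$ is not invertible, and is
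  conjugate to~$n_0$. Hence $B$ is conjugate to $n_0^\perp\cap\HH=U$.
\end{proof}

\section{Doubling and automorphisms}\label{sec:doubling}

\begin{lemm}\label{formulas}
  Let $A$ be a unital subalgebra, let $x\in1^\perp$, and put
  $s(a):=(x|a)$. For all $a,b\in A$, we have
  \begin{align}
    a(bx)&=(ba)x+s(ba)-s(a)\gal b-s(b)a, \label{f1}\\
    (ax)b&=(a\gal b)x-s(b)a, \label{f2}\\
    (ax)(bx)&=\bigl(s(a)\gal b-s(ba)\bigr)x-\N(x)\gal ba, \label{f3}\\
    \N(a+bx)&=\N(a)+s(\gal ba)+\N(x)\N(b). \label{f4}
  \end{align}
  In particular, $A+Ax$ is a subalgebra.
\end{lemm}
\begin{proof}
  We have $\gal x=-x$ and $s(\gal a)=-s(a)$, and~\ref{facts}\ref{inv}
  gives $x\gal a=ax+s(a)$. With $v:=\gal{ax}=-x\gal a=-ax-s(a)$, three
  instances of~\ref{facts}\ref{alt} read
  \[
    a(x\gal b)-x\,\gal{ba}=-s(a)\gal b,\qquad
    (ax)b-(a\gal b)x=-s(b)a,\qquad
    (ax)(bx)+\gal b(vx)=(v|b)x .
  \]
  The first becomes~\eqref{f1} if we substitute $x\gal b=bx+s(b)$ and
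  $x\,\gal{ba}=(ba)x+s(ba)$. The second is~\eqref{f2}. The third
  becomes~\eqref{f3} because $vx=\N(x)a-s(a)x$ and $(v|b)=-s(ba)$.
  Finally, \eqref{f4} follows from~\ref{facts}\ref{adj}.
\end{proof}

\begin{coro}\label{smallAssoc}
  Every unital subalgebra~$A$ with $\dim A\le4$ is associative.
\end{coro}
\begin{proof}
  For $y\in A^\perp$, formula~\eqref{f1} says $a(by)=(ba)y$. As
  $Ay\subseteq A^\perp$, all $a,b,c\in A$ satisfy
  \[
    ((ab)c)y=c((ab)y)=c(b(ay))=(bc)(ay)=(a(bc))y .
  \]
  If $(ab)c\ne a(bc)$ then $A^\perp$ is totally singular
  by~\ref{facts}\ref{alt}, so $A^\perp\subseteq A^{\perp\perp}=A$. The
  inclusion is proper because $\N(1)=1$, and $\dim A>4$ follows.
\end{proof}

\begin{defi}
  A unital subalgebra~$A$ has the \emph{extension property} if every
  isomorphism from~$A$ onto a unital subalgebra extends to an
  automorphism of~$\OO$. In that case, all unital subalgebras
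  isomorphic to~$A$ lie in the orbit of~$A$, and share the property.

  An element $x\in1^\perp$ is \emph{admissible} for~$A$ if $A+Ax$ is
  regular, and either has dimension $2\dim A$ or equals~$\OO$.
\end{defi}

\begin{lemm}\label{admissible}
  Let $A\ne\OO$ be a unital subalgebra. Admissible elements exist in
  each of the following cases.
  \begin{enumerate}
  \item\label{admReg} $A$ is regular. Here each $x\in A^\perp$ with
    $\N(x)\ne0$ is admissible.
  \item\label{admTwo} $A$ has dimension~$2$ and is not regular. Here
    $A=F+Fa$ with $a\in R_A$, and each $x\in1^\perp$ with $(x|a)=1$ is
    admissible.
  \item\label{admDiv} $A$ is a division algebra of dimension~$4$. Here
    $A+Ax=\OO$ for each $x\notin A$.
  \item\label{admBP} $\OO$ is split, and $A=B+P$ with a unital
    subalgebra $B\ne F$ of\/~$\HH$.
  \end{enumerate}
\end{lemm}
\begin{proof}
  \ref{admReg} Such elements~$x$ exist because $A^\perp$ is regular and
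  not zero. The space $Ax$ lies in~$A^\perp$. It is regular of
  dimension $\dim A$ because $(ax|bx)=\N(x)(a|b)$.

  \ref{admTwo} The non-zero ideal $R_A$ contains some $a\notin F$, and
  then $x$ exists. From $\tr(a)=\tr(x)=(a|a)=0$
  and~\ref{facts}\ref{adj} we see that the Gram matrix of $1,ax,a,x$ is
  block diagonal, with blocks
  $\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}0&1\\1&(x|x)\end{smallmatrix}\right)$.
  So it is invertible.

  \ref{admDiv} If $bx\in A$ with $0\ne b\in A$ then
  $x=\N(b)^{-1}\gal b(bx)\in A$. So $\dim(A+Ax)=8$ for $x\notin A$, and
  we may choose $x\in1^\perp\setminus A$.

  \ref{admBP} Pick $b\in B\setminus F$, a row vector~$v$ such that $v$
  and $vb$ are linearly independent, and an invertible $u\in\HH$ with
  second row~$v$. Then $uB+L=\HH$, and multiplication by~$\gal u$ gives
  $B+\gal uL=\HH$. So $A+A(uw)=(B+\gal uL)+(L+uB)w=\OO$.
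\end{proof}

\begin{prop}\label{doubling}
  Let $\varphi\colon A\to A'$ be an isomorphism of unital subalgebras,
  and let $x$ be admissible for~$A$. Then there is $x'\in\OO$ with
  $\N(x')=\N(x)$ and $(x'|\varphi(a))=(x|a)$ for all $a\in A$. For each
  such~$x'$, some automorphism of\/~$\OO$ extends~$\varphi$ and maps
  $x$ to~$x'$. In particular, $A$ has the extension property.
\end{prop}
\begin{proof}
  The existence of~$x'$ follows from~\ref{basic}\ref{isometry}; note
  that $x'\in1^\perp$. Consider the linear maps $\pi(a,b):=a+bx$ and
  $\pi'(a,b):=\varphi(a)+\varphi(b)x'$ from $A\times A$ to~$\OO$.
  By~\eqref{f4}, the quadratic forms $\N\circ\pi$ and $\N\circ\pi'$
  coincide. Let $W$ be the radical of their polar form. Then
  $\ker\pi'\subseteq W$, and $\ker\pi=W$ because $C:=A+Ax$ is regular.
  As $x$ is admissible, either $W=\{0\}$ or $W$ has codimension~$8$.
  Since $\ker\pi'$ has codimension at most~$8$, we obtain $\ker\pi'=W$
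  in both cases.

  So $a+bx\mapsto\varphi(a)+\varphi(b)x'$ is a well-defined linear
  bijection from~$C$ onto $A'+A'x'$. It is multiplicative
  by~\eqref{f1}--\eqref{f3}. If $C\ne\OO$ then $C$ has an admissible
  element by~\ref{admissible}\ref{admReg}. We repeat the argument until
  we reach~$\OO$.
\end{proof}

Two algebras of dimension three remain to be treated. In both, the last
basis vector is produced by doubling a regular subalgebra.

\begin{lemm}\label{nullvector}
  Let $\varphi\colon C\to C'$ be an isomorphism of regular unital
  subalgebras. Let $c\in C$, $r\in C^\perp$ and $r'\in C'^\perp$ be
  non-zero, with $\gal cr=0=\gal{\varphi(c)}r'$. Then some automorphism
  of\/~$\OO$ extends~$\varphi$ and maps $r$ to~$r'$.
\end{lemm}
\begin{proof}
  We have $\N(c)=\N(r)=0$. Choose $d\in C$ and $z\in C^\perp$ with
  $(c|d)=1=(r|z)$, and put $x:=\gal dr+\gal cz\in C^\perp$.
  By~\ref{facts}\ref{alt}, we have $c(\gal dr)=(c|d)r-d(\gal cr)=r$.
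  Therefore $cx=r$ and $\N(x)=(\gal dr|\gal cz)=(r|z)=1$. In the same
  way, $r'=\varphi(c)x'$ for some $x'\in C'^\perp$ of norm~$1$. Now
  apply~\ref{admissible}\ref{admReg} and~\ref{doubling}.
\end{proof}

\begin{coro}\label{dimThree}
  If\/ $\OO$ is split then $U$ and $F+P$ have the extension property.
\end{coro}
\begin{proof}
  Let $\varphi$ be an isomorphism from $U$ or $F+P$ onto a unital
  subalgebra; it preserves norm and trace. For~$U$,
  apply~\ref{nullvector} to $\varphi|_S$, with $c=p_0$, $r=n_0$ and
  $r'=\varphi(n_0)$.

  For $F+P$, take a basis $m,n$ of~$P$ and $x\in\{1,m\}^\perp$ with
  $(x|n)=1$. Let $m',n',x'$ be their images under an isometry
  extending~$\varphi$. By~\ref{admissible}\ref{admTwo}
  and~\ref{doubling}, the subalgebra $C:=F+Fn+Fx+Fnx$ is regular, and
  there is an isomorphism from~$C$ onto $C':=F+Fn'+Fx'+Fn'x'$ mapping
  $n$ to~$n'$. From $(m|nx)=(\gal nm|x)=0$ we get $m\in C^\perp$, and
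  likewise $m'\in C'^\perp$. Apply~\ref{nullvector} with $c=n$, $r=m$
  and $r'=m'$.
\end{proof}

\section{Unital subalgebras}

\begin{theo}\label{unital}
  Every unital subalgebra $A\ne\OO$ has the extension property, and one
  of the following holds.
  \begin{enumerate}
  \item\label{division} $A$ is~$F$, a quadratic extension field, a
    quaternion field, or (if\/ $\Char F=2$) a totally inseparable
    extension field of degree~$4$ and exponent~$1$.
  \item\label{splitcase} $\OO$ is split, and $A$ is in the orbit of~$B$
    or of $B+P$, for some unital subalgebra~$B$ of\/~$\HH$.
  \end{enumerate}
\end{theo}
\begin{proof}
  We distinguish three cases, according to the dimension of $Q:=Q_A$.
  Note that $\OO$ is split if $Q\ne\{0\}$.

  \emph{Assume $Q=\{0\}$.} If $A$ is regular then $A$ has the extension
  property by~\ref{admissible}\ref{admReg} and~\ref{doubling}. It is a
  composition algebra, so it either occurs in~\ref{division} or is
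  split. In the latter case $\OO$ is split, and $A$ is isomorphic to,
  hence in the orbit of, $S$ or~$\HH$.

  If $A$ is not regular, pick $r\in R_A\setminus\{0\}$. The ideal~$R_A$
  contains $r\gal r=\N(r)\ne0$, so $R_A=A$. This gives $\dim A\le4$ and
  $2=(1|1)=0$, and $\gal a=a$ for all $a\in A$. Thus $A$ is
  commutative, and associative by~\ref{smallAssoc}. Moreover,
  $a^2=\N(a)\in F\setminus\{0\}$ for each $a\in A\setminus\{0\}$. So
  $A$ is a totally inseparable extension field of degree $1$, $2$
  or~$4$, and exponent at most~$1$. The extension property is trivial
  in degree~$1$, and follows
  from~\ref{admissible}\ref{admTwo},\,\ref{admDiv} and~\ref{doubling}
  otherwise.

  \emph{Assume $Q=Fn\ne\{0\}$.} As $An=Fn$, the subspace
  $J:=\{a\in A\mid an=0\}$ is a complement to~$F$ in~$A$. It
  contains~$n$, and is totally singular by~\ref{facts}\ref{alt}. So
  $J\cap1^\perp$ is orthogonal to $F+J=A$, and equals $Q=Fn$. If $J=Fn$
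  then $A\cong F+Fn_0$. Otherwise $J=Fn+F\gal p$ with $\tr(p)=1$. Then
  $p^2=p$ and $pn=n-\gal pn=n$, and $(n|\gal p)=0$ gives
  $np=\gal pn=0$. So $A\cong U$. Both $F+Fn_0$ and~$U$ have the
  extension property, by~\ref{admissible}\ref{admTwo}, \ref{doubling}
  and~\ref{dimThree}.

  \emph{Assume $\dim Q\ge2$.} Pick linearly independent $m,n\in Q$. If
  $mn\ne0$ then $mn\in Q$ satisfies $(mn)n=0$, and $mn\notin Fn$
  because $m(mn)=0$. Replacing $m$ by $mn$ if necessary, we may
  therefore assume $mn=0$. Then $nm=\gal{mn}=0$, and
  $F+Fm+Fn\cong F+P$. By~\ref{dimThree}, we may apply an automorphism
  and assume $Fm+Fn=P$. Now $P\subseteq A\subseteq P^\perp=\HH+P$, so
  $A=B+P$ with $B:=A\cap\HH$. The extension property follows
  from~\ref{dimThree} if $B=F$, and from~\ref{admissible}\ref{admBP}
  and~\ref{doubling} otherwise.
\end{proof}

\section{Arbitrary subalgebras}

Let $A$ be a subalgebra with $1\notin A$. Then $A$ is totally singular,
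because $\N(a)=\tr(a)a-a^2$ lies in $F\cap A=\{0\}$ for each $a\in A$.
So $F\oplus A$ is a unital subalgebra of dimension at most~$5$, and $A$
is an ideal in it with quotient~$F$.

\begin{nthm}{Extension of isomorphisms}\label{extension}
  Every isomorphism $\varphi\colon A\to A'$ between subalgebras
  of\/~$\OO$ extends to an automorphism of\/~$\OO$, unless
  $\{A,A'\}=\{F,Fp\}$ with $p^2=p\notin\{0,1\}$. Apart from this
  exception, isomorphic subalgebras are thus in the same orbit.
\end{nthm}
\begin{proof}
  If both subalgebras contain~$1$, use~\ref{unital}. If neither does,
  apply~\ref{unital} to the isomorphism
  $\mathrm{id}\oplus\varphi\colon F\oplus A\to F\oplus A'$. Finally,
  assume $1\in A$ and $1\notin A'$. Then $p:=\varphi(1)$ is neutral
  in~$A'$, with $\N(p)=0$ and hence $\tr(p)=1$. Each $a\in A'$
  satisfies $0=(p|a)=p\gal a+a\gal p=\tr(a)p-a$. So $A'=Fp$ and $A=F$.
\end{proof}

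The exception is genuine: $F$ and $Fp$ are isomorphic, but every
automorphism fixes~$1$.

\begin{nthm}{The list of subalgebras}\label{list}
  If\/ $\OO$ is not split then its subalgebras other than $\{0\}$
  and\/~$\OO$ are division algebras as in~\ref{unital}\ref{division}.
  If\/ $\OO$ is split then these subalgebras are, up to automorphisms,
  exactly the following.
  \[
    \begin{array}{c|l|l}
      \dim & \text{unital} & \text{totally singular}\\ \hline
      1 & F & Fp_0,\quad Fn_0\\
      2 & S,\quad F+Fn_0,\quad E & L,\quad \gal L,\quad P\\
      3 & U,\quad F+P & Fp_0+P,\quad Fn_0+P\\
      4 & \HH,\quad S+P,\quad F+Fn_0+P,\quad E+P,\quad H,\quad K
        & L+P,\quad \gal L+P\\
      5 & U+P & \\
      6 & \HH+P &
    \end{array}
  \]
  Here $E\subseteq\HH$ runs through the quadratic extension fields
  of\/~$F$, separable or not. The symbols $H$ and~$K$ run through the
  quaternion fields and the totally inseparable fields of degree~$4$
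  and exponent~$1$ contained in~$\OO$. Each of $E$, $H$, $K$ is taken
  once per isomorphism type. Different entries are in different orbits,
  and are not isomorphic except for $F\cong Fp_0$.
\end{nthm}
\begin{proof}
  A non-split algebra has no totally singular subspace except $\{0\}$,
  so the first assertion follows from~\ref{unital}. Let $\OO$ be split.
  The entries are subalgebras by~\ref{BP}, and the left column is
  complete by~\ref{unital}, \ref{matrices} and~\ref{BP}.

  Let $A\ne\{0\}$ be a subalgebra without~$1$. Then $F+A$ is not a
  division algebra, so we may assume that it is $B$ or $B+P$, with $B$
  as in~\ref{matrices}. Since $(F+A)/A\cong F$, each element of square
  zero in $F+A$ lies in~$A$. Hence $A=J$ or $A=J+P$, for an ideal~$J$
  of~$B$ with $B/J\cong F$. The algebras $E$ and~$\HH$ have no such
  ideal. For $B=F$, $F+Fn_0$, $S$ and~$U$, we obtain
  $J\in\{\{0\},Fn_0,Fp_0,F\gal{p_0},L,\gal L\}$. As $\gal{p_0}$ is
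  conjugate to~$p_0$, we may omit $F\gal{p_0}$ by~\ref{BP}
  and~\ref{extension}. So the right column is complete.

  It remains to tell the entries apart. By~\ref{extension}, the only
  isomorphism between the two columns is $F\cong Fp_0$. For unital
  $B\subseteq\HH$ we have $Q_{B+P}=Q_B+P$, where $Q_B=Fn_0$ for
  $B\in\{F+Fn_0,U\}$, and $Q_B=\{0\}$ for the other algebras
  in~\ref{matrices}. So the unital entries~$A$ are distinguished by
  $\dim Q_A$ and $A/Q_A$, which are invariants
  by~\ref{basic}\ref{isometry}. The other entries are distinguished by
  $F\oplus A$, except for two pairs. The algebra~$L$ has the left
  neutral element~$p_0$, while $\gal Ln_0=\{0\}$. In both $L+P$ and
  $\gal L+P$, the elements of square zero form the subspace $Fn_0+P$,
  and their products span~$Fn$ with $n:=n_0w$. Now
  $n(\gal L+P)=\{0\}$, while $n(L+P)$ contains $np_0=n$.
\end{proof}

\begin{rema}\label{names}
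  The representatives used in~\cite{KS} are recovered as follows. For
  $y\in L\setminus\{0\}$, the multiplication formula gives
  $(yw)\OO=\HH y+P$ and $\OO(yw)=\gal y\HH+P$. With $m:=p_0w$ and
  $n:=n_0w$, we obtain
  \begin{gather*}
    n\OO=\gal L+P,\qquad \OO n=L+P,\qquad
    n\OO\cap\OO n=Fn_0+P,\qquad m\OO\cap\OO n=Fp_0+P,\\
    n\OO+\OO n=U+P,\qquad
    m\OO+n\OO=\OO m+\OO n=\{m,n\}^\perp=\HH+P .
  \end{gather*}
  The algebra $Fn_0+P$ is the Heisenberg algebra: the only non-zero
  products of its basis vectors $n_0,m,n$ are $n_0m=n=-mn_0$.
  By~\ref{extension}, the non-zero elements of square zero form one
  orbit, and so do the linearly independent pairs $(m,n)$ with
  $m^2=n^2=mn=0$. So any such choice yields the same orbits of
  subalgebras.
\end{rema}

\section{Associative and commutative subalgebras}

\begin{nthm}{Associative subalgebras}\label{assoc}
  Let $A$ be a subalgebra of\/~$\OO$.
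  \begin{enumerate}
  \item If\/ $\dim A<4$ then $A$ is associative. If\/ $\dim A>4$ then
    it is not.
  \item If\/ $\dim A=4$ then $A$ is associative precisely if $1\in A$.
    The non-associative subalgebras of dimension~$4$ are $n\OO$ and
    $\OO n$ with $n^2=0\ne n$.
  \item If\/ $\OO$ is not split then $A$ is associative unless $A=\OO$.
  \item Let\/ $\OO$ be split. Then both kinds of subalgebras of
    dimension~$4$ occur. The algebra~$A$ fails to be associative
    precisely if it contains a totally singular subspace of
    dimension~$4$, and then it contains a non-associative subalgebra of
    dimension~$4$.
  \end{enumerate}
\end{nthm}
\begin{proof}
  If $\dim(F+A)\le4$ then $A$ is associative by~\ref{smallAssoc}.
  By~\ref{list}, the remaining subalgebras are~$\OO$ and, in the split
  case, those in the orbits of $L+P$, $\gal L+P$, $U+P$ and $\HH+P$. In
  the split case, each of them contains a subalgebra in the orbit of
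  $L+P$ or of $\gal L+P$. These two are totally singular and
  anti-isomorphic, and $(p_0n_0)(p_0w)=n_0w\ne0=p_0(n_0(p_0w))$ shows
  that they are not associative. Finally, if $A$ contains a totally
  singular subspace of dimension~$4$ then $\dim(F+A)>4$. All assertions
  follow, in view of~\ref{names}.
\end{proof}

\begin{nthm}{Commutative subalgebras}\label{comm}
  The non-zero commutative subalgebras are the fields
  in~\ref{unital}\ref{division} and, if\/ $\OO$ is split, the members
  of the orbits of
  \begin{enumerate}
  \item $Fp_0$, $Fn_0$, $S$, $F+Fn_0$, $P$ and $F+P$, in any
    characteristic;
  \item $Fn_0+P$, $F+Fn_0+P$ and $E+P$ with $E$ inseparable, if\/
    $\Char F=2$.
  \end{enumerate}
  All of them are associative.
\end{nthm}
\begin{proof}
  The non-commutative entries of~\ref{list} inside~$\HH$ are $L$,
  $\gal L$, $U$ and~$\HH$. By~\ref{BP}, an element $b\in\HH$ commutes
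  with all of~$P$ precisely if $L(b-\gal b)=\{0\}$, that is, if
  $b=\gal b$. So $B+P$ is commutative precisely if the
  anti-automorphism $b\mapsto\gal b$ is trivial on~$B$. This means
  $B\subseteq F$ if $\Char F\ne2$, and $B\subseteq1^\perp$ if
  $\Char F=2$. Associativity follows from~\ref{assoc}.
\end{proof}

\section{Maximal subalgebras}

\begin{coro}\label{maximal}
  The maximal proper subalgebras of\/~$\OO$ are its division
  subalgebras of dimension~$4$ and, if\/ $\OO$ is split, the members of
  the orbit of~$P^\perp$.
\end{coro}
\begin{proof}
  These are maximal by~\ref{admissible}\ref{admDiv} and~\ref{list}. If
  $\OO$ is split then all other entries of~\ref{list} lie in~$P^\perp$.
  If not, each remaining proper subalgebra lies in a quadratic
  extension field, and that field can be doubled
  by~\ref{admissible}\ref{admReg},\,\ref{admTwo}.
\end{proof}

\begin{rema}
  One of the open problems in~\cite{KS} asks for the group that the
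  stabilizer of a subalgebra~$A$ induces on~$A$. For $F$-linear
  automorphisms, \ref{extension} gives the answer: it is always the
  full group $\Aut(A)$. We have not considered the corresponding
  question for semilinear automorphisms.
\end{rema}

\end{document}
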